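\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\hlam}{\hat\lambda}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vH}{\vec H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
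\DeclareMathOperator{\supp}{supp}

\title{Pearling Thresholds in the Strong and Weak\\ Functionalized Cahn--Hilliard Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Functionalized Cahn--Hilliard free energy admits thin morphologies which can lose stability by pearling. We compute the pearling spectrum through second order in the thickness, for every dimension and codimension and for both the strong and the weak functionalization. At first order this removes the coercivity assumption from the filament theorem of Kraitzman and Promislow and corrects its stability condition. At second order the onset of pearling depends on shape. It is set by one-dimensional Schr\"odinger operators along the geodesics of the underlying manifold, with potential given by the mean curvature times the normal curvature. In the weak scaling this dependence enters at leading order, and we obtain the threshold for every admissible manifold.
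\end{abstract}

\section{Introduction}

Phase-field models of amphiphilic mixtures grew out of the scattering studies \cite{TS} and \cite{GS}. The Functionalized Cahn--Hilliard (FCH) free energy is a distinguished limit of these models. On a periodic box $\Omega\subset\RR^d$ it is
\begin{equation}
\mathcal F(u)=\int_\Omega \frac12\big(\eps^2\Delta u-W'(u)\big)^2-\eps^p\Big(\frac{\eps^2\eta_1}{2}|\nabla u|^2+\eta_2W(u)\Big)\,dx .
\end{equation}
Here $\eps\ll1$, and $W$ is a smooth double well with minima $b_-<b_+$ satisfying $W(b_-)=0>W(b_+)$ and $\alpha:=W''(b_-)>0$. The scalings $p=1$ and $p=2$ are called strong and weak. With $\eta_d:=\eta_1-\eta_2$, the first and second variations are
\begin{align}
\mu(u)&=(\eps^2\Delta-W''(u)+\eps^p\eta_1)(\eps^2\Delta u-W'(u))+\eps^p\eta_dW'(u),\label{e:mu}\\
\LL&=(\eps^2\Delta-W''(u)+\eps^p\eta_1)(\eps^2\Delta-W''(u))-(\eps^2\Delta u-W'(u))W'''(u)+\eps^p\eta_dW''(u).\label{e:LL}
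\end{align}
The mass-preserving gradient flow $u_t=\Delta\mu(u)$ has linearization $\Delta\LL$.

A morphology is built on a closed manifold $\Gamma\subset\Omega$ of dimension $n\ge1$ and codimension $k=d-n\ge1$. Bilayers have $k=1$, and filaments have $n=1$, $k=2$. Its chemical potential is close to a constant $\eps^p\hlam$. In the scaled normal variable $z\in\RR^k$ it is close to a radially decreasing solution of
\begin{equation}\label{e:profile}
\Delta_z\phi=W'(\phi),\qquad \phi\to b_-\ \text{ as } |z|\to\infty .
\end{equation}
The operator $L:=\Delta_z-W''(\phi)$ has finitely many positive eigenvalues $\lambda_0>\dots>\lambda_{N-1}$, with normalized radial eigenfunctions $\psi_j$. For bilayers $N=1$. We assume that the profile is \emph{nondegenerate}, meaning that $\ker L$ is spanned by the derivatives $\partial_l\phi$. This is automatic for $k=1$ and holds in every codimension for quartic wells. For filaments it is already used to define the morphology. We set
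\begin{equation}
S_j:=\int_{\RR^k}(L^{-1}1)\,W'''(\phi)\,\psi_j^2\,dz .
\end{equation}

The small eigenvalues of $\LL$ are of two kinds. Meander modes are slowly modulated translations of $\phi$. Pearling modes are products of $\psi_j$ with tangential oscillations of wave number near $\sqrt{\lambda_j}/\eps$. Let $X_{\rm m}$ be the meander space, defined in Section~\ref{s:spec}. The \emph{lowest pearling eigenvalue} is
\begin{equation}
\Lambda_{\rm P}:=\min\{\ip{\LL w}{w}:\ w\in H^2(\Omega),\ \|w\|_{L^2}=1,\ w\perp X_{\rm m}\},
\end{equation}
and the morphology is pearling stable if $\Lambda_{\rm P}>0$. Theorem~\ref{t:spec} and Corollary~\ref{c:mass} relate $\Lambda_{\rm P}$ to eigenvalues of $\LL$ and of $\Delta\LL$.

The splitting into pearling and meander modes, with coercivity on their complement, was proved for bilayers in \cite{HP}. The strong-scaling pearling condition was derived for single-curvature bilayers in \cite{DHPW}, and pearled equilibria were constructed in \cite{PW}. The closest work to ours is \cite{KP}. It treats admissible bilayers for $d=2,3$ and filaments for $d=3$, in the strong scaling, with eigenvalue error $O(\eps^{8/5})$ for $d=2$ and $O(\eps^{14/11})$ for $d=3$. Its filament theorem assumes that $N=1$ and that a coercivity estimate holds. Its conclusion poses the weak scaling as an open problem, and asks whether curvature induces or inhibits pearling there. The conditions of \cite{KP} underlie the bifurcation diagrams of \cite{CKP}, and the leading-order bilayer condition is a hypothesis of the planar nonlinear theory of \cite{CP}. We know of no earlier determination of the curvature dependence of the threshold on a general manifold.

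Our first result is the leading-order condition in full generality. It summarizes Theorem~\ref{t:spec}, which locates every small eigenvalue and gives $\Lambda_{\rm P}$ to within $O(\eps^3)$.

\begin{theo}\label{t:main1}
Let $p=1$ and let $\phi$ be nondegenerate. For every dimension and codimension, and uniformly over the admissible manifolds and morphologies of Definitions~\ref{d:adm} and \ref{d:morph},
\begin{equation}\label{e:main1}
\Lambda_{\rm P}=-\eps\max_{j<N}\big(\hlam S_j+\eta_d\lambda_j\big)+O(\eps^2).
\end{equation}
The order of the error is optimal.
\end{theo}

For filaments this differs from the condition in \cite[Theorem 1.2]{KP}, repeated in \cite{CKP}, which has $\lambda_0+\|\nabla\psi_0\|^2$ in place of $\lambda_0$. The extra term is cancelled by a contribution omitted there, as we explain after Lemma~\ref{l:first}. The two conditions disagree on an interval of $\hlam$ whenever $\eta_dS_0\neq0$, and \eqref{e:main1} is the correct one.

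The next order is geometric. Let $\II$ be the second fundamental form of $\Gamma$, let $\vH=\tr\II$, and put $Q:=\vH\cdot\II$. To a unit-speed geodesic $\gamma$ we attach the operator
\begin{equation}\label{e:Hill}
\mathsf H_\gamma:=-4\frac{d^2}{dt^2}-2Q(\dot\gamma(t),\dot\gamma(t)).
\end{equation}
Call $\gamma$ \emph{locally periodic} if, for some $T>0$, all unit-speed geodesics with nearby initial data are $T$-periodic. In that case let $T$ be the least such number and $\sigma$ the Maslov index. For $h>0$ let $e_h(\gamma)$ be the lowest eigenvalue of $\mathsf H_\gamma$ under the condition
\begin{equation}\label{e:Floquet}
\zeta(t+T)=e^{-i\theta}\zeta(t),\qquad \theta:=T/h-\pi\sigma/2 .
\end{equation}
For all other geodesics let $e_h(\gamma)$ be the bottom of the spectrum of $\mathsf H_\gamma$ on $L^2(\RR)$. Define
\[
E_\Gamma(h):=\inf_\gamma e_h(\gamma).
\]

At this order one must specify the $O(\eps^2)$ part of the morphology. We call a morphology \emph{equilibrated} if the angular mean in $z$ of $\mu(u)-\eps^p\hlam$ is $O(\eps^3)$. Such morphologies exist on every admissible $\Gamma$, and they include all equilibria of the form in Definition~\ref{d:morph}. Other morphologies add an explicit potential to \eqref{e:Hill} and are also covered below.

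\begin{theo}\label{t:main2}
Let $\phi$ be nondegenerate. Fix any admissible $\Gamma$ and an equilibrated morphology on it. In the weak scaling,
\begin{equation}\label{e:weak}
\Lambda_{\rm P}=\eps^2\min_{j<N}\Big\{\lambda_jE_\Gamma\big(\eps/\sqrt{\lambda_j}\big)-\hlam S_j-\eta_d\lambda_j\Big\}+o(\eps^2).
\end{equation}
In the strong scaling, with $h_j:=\eps(\lambda_j+\eps\lambda_j')^{-1/2}$,
\begin{equation}\label{e:strong}
\Lambda_{\rm P}=\min_{j<N}\Big\{-\eps\big(\hlam S_j+\eta_d\lambda_j\big)+\eps^2\big(c_j+\lambda_jE_\Gamma(h_j)\big)\Big\}+o(\eps^2).
\end{equation}
The constants $\lambda_j'$ and $c_j$, given in Lemma~\ref{l:first} and \eqref{e:cj}, are independent of $\Gamma$. The errors are uniform for $(\eta_1,\eta_2,\hlam)$ in bounded sets.
\end{theo}

\begin{corol}\label{c:main}
Let $E_*:=\inf_\gamma\inf\spec_{L^2(\RR)}\mathsf H_\gamma$.
\begin{enumerate}
\item[(i)] $\liminf_{h\to0}E_\Gamma(h)=E_*$, and $E_\Gamma\equiv E_*$ if no geodesic is locally periodic. Moreover
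\[
-2\max_{|\xi|=1}Q(\xi,\xi)\le E_*\le-\frac{2}{n|\Gamma|}\int_\Gamma|\vH|^2\,ds .
\]
Thus $E_*=0$ if $\Gamma$ is minimal, and $E_*<0$ otherwise.
\item[(ii)] For a connected curve of length $T$ and curvature $\kappa$, $E_\Gamma(h)$ is the lowest eigenvalue of $-4\partial_s^2-2\kappa^2$ with Floquet multiplier $e^{-iT/h}$. If the curve is contractible in $\Omega$, then $E_\Gamma(h)\le-4\pi^2/T^2$ for all $h$.
\item[(iii)] For a round $n$-sphere of radius $r_0$,
\[
E_\Gamma(h)=r_0^{-2}\Big(4\operatorname{dist}\big(r_0/h-\tfrac{n-1}2,\,\mathbb Z\big)^2-2n\Big).
\]
\end{enumerate}
\end{corol}

Section~\ref{s:coord} sets up coordinates and constructs the morphologies. Section~\ref{s:spec} reduces the small eigenvalues of $\LL$ to those of explicit operators on $\Gamma$. Section~\ref{s:geo} expresses the lowest of these through the geodesic flow.

\section{Local coordinates and dressed morphologies}\label{s:coord}

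In this section and the next we take $p=1$ and let $(\eta_1,\eta_2,\hlam)$ range over a bounded subset of $\RR^3$. All estimates are uniform on that set. The weak scaling is therefore recovered by multiplying the three parameters by $\eps$.

\subsection{Admissible manifolds of arbitrary codimension}

The following is the class of \cite{KP}, without restriction on dimension or orientability.

\begin{definition}\label{d:adm}
Fix $K,\ell>0$ with $3\ell K<1$. A smooth closed embedded manifold $\Gamma\subset\Omega$ is admissible if $|\Gamma|\le K$, $\|\II\|_{W^{4,\infty}}\le K$, and its normal discs of radius $3\ell$ are embedded and pairwise disjoint.
\end{definition}

Near $\Gamma$ write $x=s+\eps z$, with $(s,z)$ in the normal bundle $T^\perp\Gamma$. Define the shape operator $\kappa_z$ by $\kappa_z\xi\cdot\xi'=z\cdot\II(\xi,\xi')$. Let $\nabla_s$ be differentiation along parallel transport for the normal connection. Let $-\dv_s$ be its adjoint for the measure $ds\,dz$, and set $\Delta_s=\dv_s\nabla_s$. Radial functions of $z$ are annihilated by $\nabla_s$, and $\Delta_s$ commutes with $L$.

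The differential of $(s,z)\mapsto x$ acts by $1-\eps\kappa_z$ on horizontal vectors and by $\eps$ on vertical vectors, and the two images are orthogonal. Hence $dx=\eps^kJ\,ds\,dz$ with $J=\det(1-\eps\kappa_z)$, and
\begin{align}
\eps^2\Delta&=\Delta_z+\nabla_z\log J\cdot\nabla_z+\eps^2J^{-1}\dv_s\big(J(1-\eps\kappa_z)^{-2}\nabla_s\big),\label{e:Lap}\\
\nabla_z\log J&=-\eps\vH-\tfrac12\eps^2\nabla_z\tr\kappa_z^2+O(\eps^3|z|^2).\label{e:logJ}
\end{align}
Conjugation removes the drift:
\begin{equation}\label{e:conj}
J^{1/2}\eps^2\Delta J^{-1/2}=\Delta_z+\eps^2\dv_s\big((1-\eps\kappa_z)^{-2}\nabla_s\big)+O(\eps^2),
\end{equation}
where the last term is a multiplication operator.

\subsection{The transverse profile}

A solution of \eqref{e:profile} with negative radial derivative for $z\ne0$ exists by phase-plane analysis for $k=1$, and by \cite{BL,BGK} for $k\ge2$. For $k=1$ it is nondegenerate and $N=1$, by Sturm--Liouville theory. For a quartic well, an affine change of $\phi$ and a dilation turn \eqref{e:profile} into $\Delta y=y^3-y^2+cy$ with $c>0$. By \cite[Theorem 2]{LR}, for $k\ge2$ the positive decaying solution of this equation is unique up to translation and nondegenerate.

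The essential spectrum of $L$ is $(-\infty,-\alpha]$. In the sector of first spherical harmonics the radial derivative of $\phi$ is a nodeless zero mode. Hence $L\le0$ on that sector and $L<0$ on all higher ones. The positive eigenvalues are therefore radial and simple, and there is at least one. We put $\lambda_N:=0$.

Nondegeneracy makes $L$ invertible on radial functions. The inverse extends to functions tending exponentially to a constant, through $L^{-1}1=-\alpha^{-1}+L^{-1}(1-W''(\phi)/\alpha)$. By the standard decay estimates, $\phi-b_-$ and $\psi_j$ decay exponentially with all derivatives. So do $L^2$ solutions of $(L-\lambda_j)g=f$ when $f$ does.

Below, $W',W'',\dots$ without argument are evaluated at $\phi$. Differentiating the equations for $\phi$ and $\psi_j$ gives
\begin{equation}\label{e:ids}
\begin{aligned}
L(z\cdot\nabla_z\phi)&=2W', & L\partial_l^2\phi&=W'''(\partial_l\phi)^2,\\
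(L-\lambda_j)\partial_l\psi_j&=(\partial_lW'')\psi_j, & (L-\lambda_j)(z_l\psi_j)&=2\partial_l\psi_j .
\end{aligned}
\end{equation}
Pairing the third identity with $z_l\psi_j$ and using the fourth yields the virial identity
\begin{equation}\label{e:virial}
\int(z\cdot\nabla_zW'')\,\psi_j^2\,dz=2\|\nabla_z\psi_j\|^2 .
\end{equation}

\subsection{Dressings and their chemical potential}

As in \cite{KP}, the first correction to the profile is
\begin{equation}\label{e:phi1}
\phi_1:=L^{-1}\Big(\hlam L^{-1}1-\frac{\eta_d}2\,z\cdot\nabla_z\phi\Big),\qquad\text{so that}\quad L^2\phi_1=\hlam-\eta_dW' .
\end{equation}
Let $\chi$ be a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{definition}\label{d:morph}
Fix $K'>0$. Let $u_2$ be a smooth function on $T^\perp\Gamma$ and $u_2^\infty$ a constant, both possibly depending on $\eps$. Suppose that $|u_2^\infty|\le K'$, and that $u_2-u_2^\infty$ and its derivatives up to order four are bounded by $K'e^{-|z|/K'}$. With $u^\infty:=b_-+\eps\hlam/\alpha^2+\eps^2u_2^\infty$, the associated morphology is
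\[
u:=u^\infty+\chi(\eps|z|/\ell)\big(\phi+\eps\phi_1+\eps^2u_2-u^\infty\big).
\]
\end{definition}

The morphologies of \cite{KP} have $u_2=0$. In Section~\ref{s:spec}, constants depend only on $W,\phi,\Omega,K,K',\ell,\chi$, the parameter bounds, and a window width $\delta$.

Put $v:=\eps^{-1}(\eps^2\Delta u-W'(u))$, which is bounded on $\Omega$. For $|z|\le\ell/\eps$, equations \eqref{e:Lap} and \eqref{e:logJ} give $v=v_1+\eps v_2+O(\eps^2)$, where
\begin{equation}\label{e:v}
v_1=L\phi_1-\vH\cdot\nabla_z\phi,\qquad
v_2=Lu_2-\tfrac12W'''\phi_1^2-\vH\cdot\nabla_z\phi_1-\tfrac12\nabla_z\tr\kappa_z^2\cdot\nabla_z\phi .
\end{equation}
Substituting in \eqref{e:mu} and using \eqref{e:phi1}, we find $\mu(u)=\eps\hlam+\eps^2\mu_2+O(\eps^3)$ with
\[
\mu_2=Lv_2+\big(\eta_1-W'''\phi_1-\vH\cdot\nabla_z\big)v_1+\eta_dW''\phi_1 .
\]

Let a bar denote the mean over spheres $|z|=\text{const}$; for $k=1$ this is the even part. The mean of $(\vH\cdot\nabla_z)^2\phi$ is $|\vH|^2W'/k$. With $\Phi:=L^{-1}\big((\eta_1-W'''\phi_1)L\phi_1+\eta_dW''\phi_1\big)$, the first identity in \eqref{e:ids} gives
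\begin{equation}\label{e:v2bar}
\bar v_2=L^{-1}\bar\mu_2-\Phi-\frac{|\vH|^2}{2k}\,z\cdot\nabla_z\phi .
\end{equation}
The morphology is equilibrated exactly when $\bar\mu_2=O(\eps)$. By \eqref{e:v} and \eqref{e:v2bar}, we obtain $\bar\mu_2=0$ from the choice
\[
u_2=L^{-1}\Big(\tfrac12W'''\phi_1^2-\Phi+\frac{2|\II|^2-|\vH|^2}{2k}\,z\cdot\nabla_z\phi\Big).
\]
In general the residual enters the pearling spectrum through
\begin{equation}\label{e:omega}
\omega_j(s):=\int(L^{-1}\bar\mu_2)\,W'''\psi_j^2\,dz .
\end{equation}
This is $O(\eps)$ for equilibrated morphologies. For $u_2=0$, equations \eqref{e:v}, \eqref{e:v2bar} and \eqref{e:virial} show that $\omega_j$ is a constant independent of $\Gamma$ plus $k^{-1}\|\nabla_z\psi_j\|^2(|\vH|^2-2|\II|^2)$.

\section{Pearling eigenvalues of dressed morphologies}\label{s:spec}

Completing the square in \eqref{e:LL} gives the exact form
\begin{equation}\label{e:square}
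\LL=\cA^2+\eps V,\qquad \cA:=\eps^2\Delta-W''(u)+\tfrac12\eps\eta_1,\qquad V:=-vW'''(u)+\eta_dW''(u)-\tfrac14\eps\eta_1^2,
\end{equation}
with $V$ bounded on $\Omega$. We introduce the radial functions
\[
A_r:=\tfrac12\eta_1-W'''\phi_1,\qquad V_r:=-W'''L\phi_1+\eta_dW'',
\]
and set
\begin{equation}\label{e:AV}
\begin{aligned}
A_0&:=L+\eps^2\Delta_s, & A_1&:=A_r+2\eps^2\dv_s(\kappa_z\nabla_s),\\
V_1&:=V_r+\vH\cdot\nabla_zW'', & V_2&:=-\tfrac14\eta_1^2-W'''v_2-W''''\phi_1v_1+\eta_dW'''\phi_1 .
\end{aligned}
\end{equation}

For $0\le j\le N$ the eigenspaces $\ker(L-\lambda_j)$ form a bundle $\cE_j$ over $\Gamma$, with fibrewise projection $P_j$. For $j<N$ its sections are $\psi_j(z)f_j(s)$, which we identify with scalar functions $f_j$. The bundle $\cE_N$ is a copy of $T^\perp\Gamma$. Fix $\delta>0$ so that each $\lambda_j$ lies at least $3\delta$ from the rest of $\spec L$. On sections of $\cE_j$, let $F_j$ be the spectral projection of $-\eps^2\Delta_s$ onto $[\lambda_j-\delta,\lambda_j+\delta]$, and let $\cX_j$ be its range. Then $\cX:=\bigoplus_j\cX_j$ is the spectral subspace of $A_0$ for $[-\delta,\delta]$. Elliptic regularity gives $\|(\eps\nabla_s)^lf\|\le C\|f\|$ for $f\in\cX$ and $l\le3$.

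We transplant functions to $\Omega$ by $\cI w:=\eps^{-k/2}J^{-1/2}\chi(\eps|z|/\ell)w$. The slow space is $X:=\cI\cX$, with orthogonal projection $\Pi$, and $\Pi^\perp:=1-\Pi$. The meander space is $X_{\rm m}:=\cI\cX_N$. By parity it is orthogonal to $\cI\cX_j$ for $j<N$.

We apply $\cI$ only to elements of $\cX$ and their derivatives, multiplied by coefficients that decay exponentially in $z$. On these functions $\cI$ preserves inner products up to exponentially small errors. We absorb those errors and omit $\cI$ from the notation. By \eqref{e:conj} and \eqref{e:v}, on such functions
\begin{equation}\label{e:exp}
\cA=A_0+\eps A_1+O(\eps^2),\qquad V=V_1+\eps V_2+O(\eps^2).
\end{equation}

\subsection{Bounds on the off-diagonal operators}

We first compute the diagonal terms of first order.

\begin{lemma}\label{l:first}
For $0\le j\le N$ the operators $P_jA_1P_j$ and $P_jV_1P_j$ are scalars $\lambda_j'$ and $m_j$. Here $\lambda_j'=\int A_r\psi^2\,dz$ for any normalized $\psi\in\ker(L-\lambda_j)$, and
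\[
m_j=-(\hlam S_j+\eta_d\lambda_j)\quad(j<N),\qquad m_N=0 .
\]
\end{lemma}

\begin{proof}
Sections of $\cE_j$ and their $s$-derivatives have a fixed parity in $z$, so the odd coefficients $\kappa_z$ and $\vH\cdot\nabla_zW''$ contribute nothing. Radial multipliers compress to scalars, by rotation invariance. For $j<N$, \eqref{e:phi1} and \eqref{e:virial} give
\begin{equation}\label{e:mj}
m_j=-\hlam S_j+\eta_d\int\big(\tfrac12z\cdot\nabla_zW''+W''\big)\psi_j^2\,dz
=-\hlam S_j+\eta_d\Big(\|\nabla_z\psi_j\|^2+\int W''\psi_j^2\,dz\Big).
\end{equation}
The last bracket equals $-\lambda_j$. For $j=N$, \eqref{e:ids} and \eqref{e:phi1} give
\[
\int W'''(\partial_l\phi)^2L\phi_1\,dz=\int(\hlam-\eta_dW')\,\partial_l^2\phi\,dz=\eta_d\int W''(\partial_l\phi)^2\,dz,
\]
so $m_N=0$.
\end{proof}

The filament computation in \cite[Section 4.1]{KP} keeps only the $\hlam$-part of $L\phi_1$. It thereby loses the term $\frac12z\cdot\nabla_zW''$ in \eqref{e:mj}, which accounts for the discrepancy noted after Theorem~\ref{t:main1}.

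Distinct windows interact weakly because their wave numbers are separated. This mechanism is used in \cite{KP} and \cite{CP}. The operator form below does not depend on the number of modes.

\begin{lemma}\label{l:sep}
Let $i\ne j$, and let $Z=b\cdot(\eps\nabla_s)^l$, with $l\le2$, map sections of $\cE_i$ to sections of $\cE_j$. Then $\|F_jZF_i\|\le C\eps\|b\|_{W^{2,\infty}}$. If $l=0$, then also $\|F_jZF_i\|\le C\eps^2\|b\|_{W^{3,\infty}}$.
\end{lemma}

\begin{proof}
The operator $\Xi:=-\eps^2\Delta_s-\lambda_i$ has modulus at least $2\delta$ on $\cX_j$ and at most $\delta$ on $\cX_i$. From $\Xi F_jZF_i-F_jZF_i\Xi=F_j[\Xi,Z]F_i$ we get
\[
\delta\|F_jZF_i\|\le\|F_j[\Xi,Z]F_i\|.
\]
The commutator is $\eps$ times an operator of order $l+1$ in $\eps\nabla_s$. Its coefficients involve two derivatives of $b$ and of the curvature. This proves the first bound. For $l=0$ we have $[\Xi,b]=-2\eps\nabla_sb\cdot\eps\nabla_s-\eps^2\Delta_sb$, and we apply the first bound to $\nabla_sb\cdot\eps\nabla_s$.
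\end{proof}

Put $a_j:=\eps^2\Delta_s+\lambda_j+\eps\lambda_j'$ and $a:=\bigoplus_ja_j$. Since $A_0$ preserves $\cX$, \eqref{e:exp} and the two lemmas give the following block form on $X\oplus X^\perp$:
\begin{equation}\label{e:block}
\cA=\begin{bmatrix}\tilde a&\eps B^*\\ \eps B&\cA_\perp\end{bmatrix},\qquad
\tilde a=a+O(\eps^2),\qquad B=\Pi^\perp A_1+O(\eps),\qquad\|B\|\le C .
\end{equation}
The operator $\cA_\perp$ is self-adjoint on $H^2(\Omega)\cap X^\perp$, because the other blocks have finite rank.

\begin{lemma}\label{l:coer}
For small $\eps$ we have $\|\cA_\perp^{-1}\|\le C$.
\end{lemma}

\begin{proof}
By \eqref{e:block} it suffices to show $\|w\|\le C\|\cA w\|$ for $w\in H^2(\Omega)\cap X^\perp$. On the torus, $\|\eps\nabla w\|+\|\eps^2\nabla^2w\|\le C\mathcal N$, where $\mathcal N:=\|\cA w\|+\|w\|$. Let $\chi_R:=\chi(|z|/R)$, $w_1:=\chi_Rw$ and $w_2:=w-w_1$. Estimating $[\cA,\chi_R]$ gives
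\[
\|\cA w_i\|\le\|\cA w\|+CR^{-1}\mathcal N,\qquad i=1,2.
\]
For $R$ large and $\eps$ small, $-\ip{\cA w_2}{w_2}\ge\frac\alpha2\|w_2\|^2$. Hence $\|w_2\|\le C\|\cA w_2\|$.

Now regard $\tilde w_1:=\eps^{k/2}J^{1/2}w_1$ as a function on $T^\perp\Gamma$. It is supported in $|z|\le2R$, so \eqref{e:conj} gives $\|A_0\tilde w_1\|\le\|\cA w_1\|+C_R\,\eps\mathcal N$. For $f\in\cX$, the condition $w\perp X$ gives $\ip{\tilde w_1}{f}=\ip{w}{\cI((\chi_R-1)f)}$. The projection of $\tilde w_1$ onto $\cX$ therefore has norm at most $Ce^{-cR}\|w\|$. Since $|A_0|\ge\delta$ on $\cX^\perp$,
\[
\|w_1\|\le\delta^{-1}\|A_0\tilde w_1\|+Ce^{-cR}\|w\|.
\]
Altogether $\|w\|\le C\|\cA w\|+C(R^{-1}+C_R\eps)\mathcal N$. We fix $R$ large and then take $\eps$ small.
\end{proof}

This proves the coercivity assumed for filaments in \cite{KP}, with both translational modes included in the slow space.

\begin{corol}\label{c:coer}
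Let $0<r<1$, and define $X(r)$ like $X$ with $\eps^{r/2}$ in place of $\delta$. For small $\eps$ we have $\ip{\LL w}{w}\ge c\,\eps^r\|w\|^2$ for all $w\perp X(r)$.
\end{corol}

\begin{proof}
Write $w=f+w_\perp$ with $f=\Pi w$. Then $\|A_0f\|\ge\eps^{r/2}\|f\|$ up to an exponentially small error. By \eqref{e:block} and Lemma~\ref{l:coer}, $\|\cA w\|\ge(c\,\eps^{r/2}-C\eps)\|w\|$. Now use \eqref{e:square}.
\end{proof}

\subsection{The reduced operator}

By Lemma~\ref{l:first} we may define the fibrewise maps $G_j:=(L-\lambda_j)^{-1}(V_1-m_j)P_j$, normalized by $P_jG_j=0$. They are affine in $\vH$ and decay exponentially in $z$. For $j<N$, the third identity in \eqref{e:ids} gives
\begin{equation}\label{e:Gj}
G_j\psi_j=g_j+\vH\cdot\nabla_z\psi_j,\qquad g_j:=(L-\lambda_j)^{-1}(V_r-m_j)\psi_j,
\end{equation}
where $g_j$ is radial and orthogonal to $\psi_j$. Define
\begin{equation}\label{e:cj}
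c_j:=-\frac{\eta_1^2}4+\int\big(W'''\Phi-W''''\phi_1L\phi_1+\eta_dW'''\phi_1\big)\psi_j^2\,dz-\|g_j\|^2-2\ip{A_r\psi_j}{g_j}.
\end{equation}
This is a quadratic form in $(\eta_1,\eta_2,\hlam)$, while $m_j$ and $\lambda_j'$ are linear forms. The reduced pearling and meander operators are
\begin{align}
\cP_j&:=a_j^2+\eps m_j+\eps^2\big(c_j-\omega_j+2\eps^2\dv_s(Q\nabla_s)\big),\qquad j<N,\label{e:Pj}\\
\cP_N&:=a_N^2+\eps^2\big(P_NV_2P_N-G_N^*G_N-P_NA_rG_N-G_N^*A_rP_N\big).\label{e:PN}
\end{align}
They act on all sections of the bundles $\cE_j$. We put $\cP:=\bigoplus_j\cP_j$. The next result is a Schur complement reduction, carried out on the quadratic form.

\begin{prop}\label{p:red}
There is a linear map $\cT:X\to H^2(\Omega)\cap X^\perp$ with the following property. For $w=f+w_\perp\in H^2(\Omega)$ with $f=\Pi w$, set $Y:=\|\cA_\perp(w_\perp-\cT f)\|$. Then
\begin{gather}
\|w_\perp\|\le C(Y+\eps\|f\|),\label{e:wperp}\\
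\big|\ip{\LL w}{w}-\ip{\cP f}{f}-Y^2\big|\le\tfrac12Y^2+C\eps^2\big(\|af\|+\eps\|f\|\big)\|f\| .\label{e:red}
\end{gather}
\end{prop}

\begin{proof}
Call a quantity negligible if it is bounded by the last term of \eqref{e:red}. Let $\tilde G:=\cA_\perp^{-1}\Pi^\perp V\Pi$ and $\cT:=-\eps\cA_\perp^{-1}(B+\tilde G)$. Lemma~\ref{l:coer} gives \eqref{e:wperp}. Insert \eqref{e:block} in \eqref{e:square}, use $\ip{Vf}{w_\perp}=\ip{\tilde Gf}{\cA_\perp w_\perp}$, and complete the square. The result is the identity
\begin{align*}
\ip{\LL w}{w}&=Y^2+\mathfrak q(f)+2\eps\ip{\tilde af}{B^*w_\perp}+\eps^2\|B^*w_\perp\|^2+\eps\ip{Vw_\perp}{w_\perp},\\
\mathfrak q(f)&:=\|\tilde af\|^2+\eps\ip{Vf}{f}-\eps^2\|\tilde Gf\|^2-2\eps^2\ip{Bf}{\tilde Gf}.
\end{align*}
By \eqref{e:wperp} and $\|\tilde af\|\le C\|f\|$, the last three terms of the first line are bounded by $\frac12Y^2$ plus a negligible quantity. It remains to compare $\mathfrak q(f)$ with $\ip{\cP f}{f}$.

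Write $f=\sum f_j$ and $Gf:=\sum G_jf_j$. Commuting $\eps^2\Delta_s$ with $G_j$ costs $O(\eps)$, so
\begin{align*}
\cA G_jf_j&=(L-\lambda_j)G_jf_j+G_j(\eps^2\Delta_s+\lambda_j)f_j+O(\eps\|f\|)\\
&=(V-m_j)f_j+O(\|af\|+\eps\|f\|).
\end{align*}
Also $\|\Pi Gf\|\le C\eps\|f\|$, by $P_jG_j=0$ and Lemma~\ref{l:sep}. Applying $\cA_\perp^{-1}\Pi^\perp$ to the last display yields
\[
\tilde Gf=Gf+O(\|af\|+\eps\|f\|).
\]
Up to negligible terms, $\mathfrak q(f)$ therefore equals
\[
\|af\|^2+\eps\ip{V_1f}{f}+\eps^2\big(\ip{V_2f}{f}-\|Gf\|^2-2\ip{A_1f}{Gf}\big).
\]
By Lemma~\ref{l:sep}, the terms coupling $f_i$ to $f_j$ with $i\neq j$ are $O(\eps^2)$ in $\ip{V_1f}{f}$ and $O(\eps)$ in the bracket. They are negligible, so we may treat each window separately. Lemma~\ref{l:first} handles $V_1$.

For $j<N$, only the angular mean of $V_2$ contributes. By \eqref{e:v2bar}, \eqref{e:omega}, \eqref{e:virial} and \eqref{e:Gj},
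\begin{align*}
-\int W'''\bar v_2\psi_j^2\,dz&=-\omega_j+\int W'''\Phi\,\psi_j^2\,dz+\frac{|\vH|^2}{k}\|\nabla_z\psi_j\|^2,\\
\|G_j\psi_j\|^2&=\|g_j\|^2+\frac{|\vH|^2}{k}\|\nabla_z\psi_j\|^2 .
\end{align*}
The two curvature terms cancel in the bracket. Next use parity and $\int z_l\psi_j\partial_{l'}\psi_j\,dz=-\frac12\delta_{ll'}$. Integrating by parts on $\Gamma$, we obtain
\begin{align*}
\ip{A_1f_j}{G_jf_j}&=\ip{A_r\psi_j}{g_j}\|f_j\|^2-\eps^2\int_\Gamma f_j\,\vH\cdot\dv_s(\II\,\nabla_sf_j)\,ds\\
&=\ip{A_r\psi_j}{g_j}\|f_j\|^2+\eps^2\int_\Gamma Q(\nabla_sf_j,\nabla_sf_j)\,ds+O(\eps\|f_j\|^2).
\end{align*}
These three formulas give \eqref{e:Pj}.

For $j=N$, the $\kappa_z$-part of $\ip{A_1f_N}{G_Nf_N}$ is bounded by
\[
C\eps^2\|\nabla_sf_N\|\big(\|\nabla_sf_N\|+\|f_N\|\big)\le C\big(\|a_Nf_N\|+\eps\|f_N\|\big)\|f_N\|.
\]
Its contribution is negligible, and what remains is \eqref{e:PN}.
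\end{proof}

\subsection{Localization of the meander and pearling eigenvalues}

Let $\nu_1\le\nu_2\le\dots$ be the eigenvalues of $\cP$, and let $\nu_i'$ be those of its compression to $\cX$. Each $\cP_j$ has the form $a_j^2+\eps m_j+\eps^2R_j$, where $\|R_jf\|\le C(\|a_jf\|+\|f\|)$. Hence
\[
\ip{\cP_jf}{f}\ge\tfrac12\|a_jf\|^2+(\eps m_j-C\eps^2)\|f\|^2 .
\]
On the other hand, there is $f\ne0$ with $\|a_jf\|\le C\eps\|f\|$. For $j=N$ take a fixed smooth section. For $j<N$ take $\vartheta\exp(i\sqrt{\lambda_j}\,r/\eps)$, where $r$ is the distance to a point of $\Gamma$ and $\vartheta$ is a bump function on a small annulus about that point. Consequently
\begin{equation}\label{e:bottom}
\min\spec\cP_j=\eps m_j+O(\eps^2),\qquad \|af\|^2\le2\ip{(\cP-\nu_1)f}{f}+C\eps^2\|f\|^2 .
\end{equation}

Now split an arbitrary section as $f=f'+f''$, with $f'\in\cX$ and $f''\perp\cX$. Only the terms $\eps^2R_j$ couple the two parts, and $\|af''\|\ge(\delta-C\eps)\|f''\|$. Thus
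\[
\ip{\cP f}{f}\ge\ip{\cP f'}{f'}-C\eps^4\|f'\|^2+\tfrac14\delta^2\|f''\|^2 .
\]
By the min--max principle, $\nu_i\le\nu_i'\le\nu_i+C\eps^4$ whenever $\nu_i\le\delta^2/8$.

\begin{theo}\label{t:spec}
Let $\Lambda_1\le\Lambda_2\le\dots$ be the eigenvalues of $\LL$. There are $\Lambda_*,\eps_0,C>0$, uniform over admissible manifolds and morphologies, such that for $\eps<\eps_0$ and $\nu_i\le\Lambda_*$,
\begin{equation}\label{e:eig}
|\Lambda_i-\nu_i|\le C\eps^2\big(\eps+\sqrt{\nu_i-\nu_1}\big).
\end{equation}
The same estimate compares the compression of $\LL$ to $X_{\rm m}^\perp$ with $\bigoplus_{j<N}\cP_j$. In particular,
\begin{equation}\label{e:LP}
\Lambda_{\rm P}=\min_{j<N}\min\spec\cP_j+O(\eps^3).
\end{equation}
\end{theo}

\begin{proof}
Let $r_i:=\eps^2(\eps+\sqrt{\nu_i-\nu_1})$. Since $|\nu_1|\le C\eps$, we have $\eps^2|\nu_i|\le Cr_i$.

For the upper bound, take $f$ in the span of the first $i$ eigenvectors of the compression of $\cP$ to $\cX$, and put $w=f+\cT f$. Then $Y=0$ and $\|w\|^2=(1+O(\eps^2))\|f\|^2$. By \eqref{e:red} and \eqref{e:bottom}, $\ip{\LL w}{w}\le(\nu_i+Cr_i)\|w\|^2$.

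For the lower bound, take any $w$ for which $f=\Pi w$ is orthogonal to the first $i-1$ of those eigenvectors. Write $\ip{\cP f}{f}=x\|f\|^2$, so that $x\ge\nu_i$. By \eqref{e:bottom}, the last term of \eqref{e:red} is at most $C(\eps^2\sqrt{x-\nu_i}+r_i)\|f\|^2$. Since $x-\nu_i-C\eps^2\sqrt{x-\nu_i}\ge-C^2\eps^4$, we conclude with \eqref{e:wperp} that
\[
\ip{\LL w}{w}-\nu_i\|w\|^2\ge\big(\tfrac12-C|\nu_i|\big)Y^2-Cr_i\|f\|^2 .
\]
If $\Lambda_*$ is small, the coefficient of $Y^2$ is positive. The min--max principle gives \eqref{e:eig}.

Finally, $w\perp X_{\rm m}$ exactly when $f_N=0$. The same argument applies to such $w$ with the summand $\cP_N$ deleted.
\end{proof}

Equations \eqref{e:LP} and \eqref{e:bottom} prove \eqref{e:main1}. We also have $\cP_N\ge-C\eps^2$. Hence, if $\Lambda_{\rm P}\le C\eps^2$, then \eqref{e:eig} places an eigenvalue of $\LL$ within $O(\eps^3)$ of $\Lambda_{\rm P}$. The mass constraint does not move the threshold.

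\begin{corol}\label{c:mass}
Adding the constraint $\int_\Omega w\,dx=0$ changes $\Lambda_{\rm P}$ by $O(\eps^3)$. If $\Lambda_{\rm P}<-C\eps^3$, then $\Delta\LL$ has a positive eigenvalue.
\end{corol}

\begin{proof}
Let $w=f+\cT f$ be the trial function for \eqref{e:LP}, with $\|f\|=1$, and put $1_\perp:=\Pi^\perp1$. The transplanted functions $f$, $A_1f$ and $Vf$ live on a tube of volume $O(\eps^k)$, up to exponential tails. Their inner products with $1$ and with $1_\perp$ are therefore $O(\eps^{1/2})$. For the same reason $\|\Pi1\|$ and $\|\cA1+\alpha\|$ are $O(\eps^{1/2})$, so
\[
\cA_\perp^{-1}1_\perp=-\alpha^{-1}1_\perp+O(\eps^{1/2}).
\]
It follows from the definition of $\cT$ that $\ip{\cT f}{1}=O(\eps^{3/2})$. Also $\ip f1=O(\eps^{3/2})$, because $\int_\Gamma f_j\,ds=0$ for $j<N$ and $J^{1/2}=1+O(\eps|z|)$. Subtracting an $O(\eps^{3/2})$ multiple of $1_\perp$ thus gives $w$ zero mean. This leaves $f$ unchanged and makes $Y^2=O(\eps^3)$, so \eqref{e:red} proves the first claim. On zero-mean functions $\Delta\LL$ is self-adjoint in $H^{-1}$, with form $-\ip{\LL w}{w}$. This proves the second.
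\end{proof}

\section{Pearling thresholds along geodesics}\label{s:geo}

For a smooth function $\varpi$ on $\Gamma$, define
\[
\cH_h:=h^{-2}(h^2\Delta_s+1)^2+2h^2\dv_s(Q\nabla_s)+\varpi .
\]
Taking $\varpi=-\omega_j/\lambda_j$, we can rewrite \eqref{e:Pj} as
\begin{equation}\label{e:PH}
\cP_j=\eps m_j+\eps^2c_j+\eps^2(\lambda_j+\eps\lambda_j')\,\cH_{h_j}+O(\eps^3),
\end{equation}
with the error measured in operator norm. In this section $\Gamma$ and $\varpi$ are fixed, functions are complex valued, and we determine $\min\spec\cH_h$ as $h\to0$.

Let $M$ be the unit cotangent bundle of $\Gamma$ and $g^t$ the geodesic flow. Put
\[
q(s,\xi):=-2Q(\xi,\xi)+\varpi(s).
\]
For $\rho\in M$, define $e_h(\rho)$ as in the introduction, using the operator $-4\partial_t^2+q(g^t\rho)$. Let $E(h):=\inf_Me_h$. Then $E=E_\Gamma$ when $\varpi=0$.

\subsection{Periodic geodesics and Schr\"odinger operators}

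Let $O\subset M$ be the open invariant set of locally periodic points. For $\rho\in O$, let $T(\rho)$ be the least $T>0$ such that $g^T$ is the identity near $\rho$. The argument for part (ii) below is the classical one behind the period--energy relation; compare \cite{Go}.

\begin{lemma}\label{l:per}
(i) On each component of $O$ the function $T$ is constant, and the points of least period $T$ are dense.

(ii) For every $R>0$, each $\rho\notin O$ is a limit of points with no period in $(0,R]$.
\end{lemma}

\begin{proof}
(i) Let $T=T(\rho)$, and let $O'$ be the component containing $\rho$ of the interior of the fixed set of $g^T$. For $\rho'\in O'$ the number $T(\rho')$ divides $T$. For an integer $m\ge2$, the map $g^{T/m}$ has finite order on $O'$, so it is an isometry of an averaged metric. If it fixed an open set it would fix all of $O'$, contradicting the choice of $T$. Its fixed set is therefore nowhere dense. This shows that $T$ is locally constant, and Baire's theorem gives the density.

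(ii) Suppose that all points near $\rho$ have a period in $(0,R]$. Let $T_0$ be the least period of $\rho$, and let $m=\lfloor R/T_0\rfloor$. By continuity, each nearby point has a period close to one of $T_0,\dots,mT_0$, and hence a period close to $m!\,T_0$. On a small transversal through $\rho$, this period is the smooth return time $\tau$ near $m!\,T_0$. Differentiate $g^{\tau(\rho')}\rho'=\rho'$ and apply the Liouville form, which is invariant and equals $1$ on the generator of the flow. This gives $d\tau=0$, so $\rho\in O$.
\end{proof}

Let $e(\rho)$ be the bottom of the spectrum of $-4\partial_t^2+q(g^t\rho)$ on $L^2(\RR)$. Let $e^R(\rho)\ge e(\rho)$ be its lowest Dirichlet eigenvalue on $(-R,R)$, which is continuous in $\rho$. Floquet theory gives $e_h\ge e$ on $O$, with equality when $\theta\in2\pi\mathbb Z$.

The function $\zeta_R(t):=R^{-1/2}\cos(\pi t/2R)$ on $(-R,R)$, extended by zero, has $\|\zeta_R\|=1$ and $4\|\zeta_R'\|^2=\pi^2/R^2$. Multiply a test function by $\zeta_R(\cdot-t_0)$ and integrate its energy over $t_0$. This shows that
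\begin{equation}\label{e:slide}
\inf_{t_0}e^R(g^{t_0}\rho)\le e(\rho)+\pi^2/R^2 .
\end{equation}

\subsection{Reduction to the wave group}

Put $D:=\sqrt{-\Delta_s}-1/h$ and $U(t):=e^{itD}$. Let $\Op$ quantize $C^\infty(M)$ by classical pseudodifferential operators of order zero, with real symbols giving symmetric operators. We use the following facts from \cite[Chapters 18, 25, 29]{Ho} and \cite[Sections 1 and 3]{DG}; see also \cite{SV}. The sign $\equiv$ denotes equality modulo operators of order $-1$.
\begin{enumerate}
\item[(M1)] $\Op(b)\Op(b')\equiv\Op(bb')$. If $b$ is invariant under the flow, then $[D,\Op(b)]\equiv0$.
\item[(M2)] Egorov's theorem: $U(t)\Op(b)U(-t)\equiv\Op(b\circ g^t)$, locally uniformly in $t$.
\item[(M3)] If $b$ is supported in a component of $O$ with period $T$, then $e^{iT\sqrt{-\Delta_s}}\Op(b)\equiv i^\sigma\Op(b)$. The integer $\sigma$, the Maslov index, is constant on the component. Equivalently, $U(T)\Op(b)\equiv e^{-i\theta}\Op(b)$.
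\end{enumerate}
For round spheres $\sigma=2(n-1)$, and for curves $\sigma=0$.

Call a bounded family in $L^2(\Gamma)$ \emph{oscillatory} if it tends to zero in $H^{-1}$ as $h\to0$. Operators of order $-1$ send such families to zero in $L^2$. If $b$ is a nonnegative Hermitian matrix symbol, then $\liminf\ip{\Op(b)f}{f}\ge0$ along oscillatory families. This form of G\r{a}rding's inequality follows from (M1) applied to the square root of $b+c$, for small $c>0$.

Define $\cQ_h(f):=4\|Df\|^2+\ip{\Op(q)f}{f}$.

\begin{lemma}\label{l:Q}
We have $\min\spec\cH_h=\min_{\|f\|=1}\cQ_h(f)+o(1)$. The latter minimum is attained up to $o(1)$ by a family for which both $f$ and $Df$ are oscillatory.
\end{lemma}

\begin{proof}
We have $h^{-2}(h^2\Delta_s+1)^2=D^2(2+hD)^2$ and $2+hD\ge1$. The form of the remaining terms of $\cH_h$ is bounded in the norm $\|(1+|hD|)f\|$. The trial functions used for \eqref{e:bottom} show that both minima are bounded above, so minimizers of either form satisfy $\|Df\|\le C$.

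For such $f$, let $f'$ be its spectral projection onto $|D|\le h^{-1/2}$. Then $\|(1+|hD|)(f-f')\|\le Ch^{1/2}$. Replacing $f$ by $f'$ therefore increases neither form by more than $o(1)$, and $\|f'\|\to1$. On $f'$ we have $hD=O(h^{1/2})$. Moreover, $2h^2\dv_s(Q\nabla_s)$ differs from $\Op(-2Q)(1+hD)^2$ by $h^2$ times an operator of order one. Hence the two forms agree on $f'$ up to $o(1)$. Both $f'$ and $Df'$ are oscillatory.
\end{proof}

Trial functions will be beams along a geodesic, in the spirit of \cite{Ra}.

\begin{lemma}\label{l:beam}
Fix $\rho\in M$. There are $\tau>0$ and linear maps $\cB=\cB_h:C_c^\infty(\RR)\to C^\infty(\Gamma)$, with oscillatory values, for which the following hold up to $o(1)$.
\begin{enumerate}
\item[(a)] $D\cB[\zeta]=\cB[-i\zeta']$ and $U(-t)\cB[\zeta]=\cB[\zeta(\cdot-t)]$.
\item[(b)] $\Op(b)\cB[\zeta]=\cB[b(g^{\cdot}\rho)\zeta]$.
\item[(c)] $\ip{\cB[\zeta_1]}{\cB[\zeta_2]}=\int\zeta_1\bar\zeta_2\,dt$ if both supports lie in one interval of length $\tau$. The inner product vanishes if the two supports have disjoint images under $t\mapsto g^t\rho$.
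\end{enumerate}
\end{lemma}

\begin{proof}
Take Fermi coordinates $(r,y)$, $|r|<\tau$, about a small hypersurface of $\Gamma$ normal to $\rho$. The geodesic is then $\{y=0\}$. Write the volume element as $\jmath\,dr\,dy$, and let $\beta_h(y)$ be an $L^2$-normalized bump function of width $h^{1/4}$. For $\zeta\in C_c^\infty(-\tau,\tau)$ put
\[
\cB^0[\zeta]:=\zeta(r)\beta_h(y)\,\jmath^{-1/2}e^{ir/h}.
\]
This map is an isometry, and direct differentiation gives $(h^2\Delta_s+1)\cB^0[\zeta]=2ih\cB^0[\zeta']+O(h^{3/2})$. Since $h^2\Delta_s+1=-hD(2+hD)$, we first get $\|D\cB^0[\zeta]\|\le C$ for each $\zeta$. We then get $D\cB^0[\zeta]=\cB^0[-i\zeta']+o(1)$. The amplitude varies on scales much longer than $h$ and concentrates on $y=0$. Hence $\Op(b)$ acts on $\cB^0[\zeta]$ as multiplication by $b(g^r\rho)$, up to $o(1)$.

The $t$-derivative of $U(-t)\cB^0[\zeta(\cdot+t)]$ is $o(1)$ as long as the shifted support stays in $(-\tau,\tau)$. Choose a fine, locally finite partition of unity $\{\varkappa_l\}$ on $\RR$ and points $t_l\in\supp\varkappa_l$, and set
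\[
\cB[\zeta]:=\sum_lU(-t_l)\cB^0[(\varkappa_l\zeta)(\cdot+t_l)].
\]
By the preceding observation, other choices change this only by $o(1)$. This gives (a) and the first part of (c). Egorov's theorem gives (b), and (b) gives the second part of (c).
\end{proof}

\subsection{Localization of the lowest pearling eigenvalue}

\begin{theo}\label{t:geo}
For every admissible $\Gamma$ and every smooth $\varpi$,
\[
\min\spec\cH_h=E(h)+o(1)\qquad\text{as }h\to0.
\]
\end{theo}

\begin{proof}
By Lemma~\ref{l:Q} we may work with $\cQ_h$. The function $E$ is bounded, since $q$ is bounded and periods are bounded below. It thus suffices to consider sequences $h\to0$ along which $E(h)\to E_\infty$ and $e^{i\theta}$ converges on each of the countably many components of $O$. From now on $\theta$ denotes the limiting value, and $e_\theta(\rho)$ is the corresponding Floquet eigenvalue, which is continuous in $\theta$ and $\rho$. Then $e_\theta\ge E_\infty$ on $O$ and $e\ge E_\infty$ off $O$. Fix $R>0$.

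\smallskip\noindent\emph{Lower bound.}
The open set $\{e^R>E_\infty-1/R\}$ contains $M\setminus O$. Its complement is a compact subset of finitely many components of $O$, and so is the flow-out of that complement. On each component the flow is a circle action, over which we can average cut-off functions. We obtain smooth flow-invariant functions $\chi_0,\dots,\chi_m$ with $\sum\chi_i^2=1$, such that $e^R>E_\infty-1/R$ where $\chi_0\ne0$, and each $\chi_i$ with $i\ge1$ is supported in one component of $O$.

Let $f$ be the family of Lemma~\ref{l:Q}, and put $f_i:=\Op(\chi_i)f$. By (M1),
\[
\sum\|f_i\|^2=1+o(1),\qquad \cQ_h(f)=\sum\cQ_h(f_i)+o(1).
\]
We unfold each piece in time, as in the averaging method of \cite{We}. Put $\tilde f_0(t):=\zeta_R(t)U(t)f_0$ on $I=(-R,R)$. For $i\ge1$ put $\tilde f_i(t):=T^{-1/2}U(t)f_i$ on $I=(0,T)$. Then $\int_I\|\tilde f_i\|^2dt=\|f_i\|^2$, and (M2) gives
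\begin{equation}\label{e:unfold}
\int_I4\|\partial_t\tilde f_i\|^2+\ip{\Op(q\circ g^t)\tilde f_i}{\tilde f_i}\,dt=\cQ_h(f_i)+\delta_{i0}\frac{\pi^2}{R^2}\|f_0\|^2+o(1).
\end{equation}
The function $\tilde f_0$ satisfies Dirichlet conditions. By (M3), $\tilde f_i(T)=e^{-i\theta}\tilde f_i(0)+o(1)$ for $i\ge1$. Subtracting $t/T$ times the error makes this condition exact, at a cost of $o(1)$.

Expand $\tilde f_i=\sum_l\zeta_l(t)f_{il}$ in the orthonormal eigenfunctions of $-\partial_t^2$ for these boundary conditions, with eigenvalues $k_l^2$ in increasing order. Since $\partial_t\tilde f_i$ is bounded, the modes $l>l_0$ have total norm $O(1/l_0)$. Discarding them lowers the first term of \eqref{e:unfold} and changes the second by $O(1/l_0)$. The remaining form is the quantization of the matrix symbol
\[
b_{ll'}(\rho)=4k_l^2\delta_{ll'}+\int_Iq(g^t\rho)\,\zeta_{l'}\bar\zeta_l\,dt,\qquad l,l'\le l_0 .
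\]
This matrix is the compression of the Dirichlet or Floquet operator at $\rho$. It is therefore at least $E_\infty-1/R$ wherever $\chi_i\neq0$.

By (M2) and the invariance of $\chi_i$, each $f_{il}$ is $\Op(\chi_i)$ applied to an oscillatory family, up to $o(1)$. We apply G\r{a}rding's inequality to $\chi_i^2(b-E_\infty+1/R)$, let $l_0\to\infty$, and sum over $i$. The result is
\[
\liminf\cQ_h(f)\ge E_\infty-1/R-\pi^2/R^2 .
\]

\smallskip\noindent\emph{Upper bound.}
Choose $\rho_h$ with $e_h(\rho_h)\le E(h)+o(1)$. Moving $\rho_h$ along its orbit does not change $e_h$. By \eqref{e:slide} we may therefore also assume $e^R(\rho_h)\le E(h)+\pi^2/R^2+o(1)$. Pass to a subsequence with $\rho_h\to\rho$.

Suppose first that $\rho\notin O$. We have $e^R(\rho)\le E_\infty+\pi^2/R^2$. By Lemma~\ref{l:per}, there are points $\rho'$ arbitrarily near $\rho$ whose orbit is injective on $[-R,R]$. Construct $\cB$ at such a point. Splitting functions into short pieces and using (c), we see that $\cB$ is asymptotically isometric on $C_c^\infty(-R,R)$. By (a) and (b),
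\[
\cQ_h(\cB[\zeta])\to\int4|\zeta'|^2+q(g^t\rho')|\zeta|^2\,dt .
\]
Hence $\limsup\min\cQ_h\le e^R(\rho')$. Letting $\rho'\to\rho$ gives the bound $E_\infty+\pi^2/R^2$.

Suppose next that $\rho\in O$. Then $\rho_h$ eventually lies in the same component, so $e_\theta(\rho)=E_\infty$. Construct $\cB$ at a nearby point $\rho'$ of least period $T$. By (a), (b) and (M3),
\[
\cB[\zeta(\cdot-T)]=e^{i\theta}\cB[\zeta]+o(1).
\]
Let $\zeta$ be smooth and satisfy \eqref{e:Floquet}, and choose $\varkappa\in C_c^\infty(\RR)$ with $\sum_l\varkappa(\cdot-lT)=1$. The last relation shows that any short piece of $\varkappa\zeta$ may be moved by a period, following the Floquet extension, without changing its image under $\cB$ beyond $o(1)$. In particular $\cB[\varkappa'\zeta]=o(1)$, because the translates of $\varkappa'$ sum to zero. By (c), the map $\zeta\mapsto\cB[\varkappa\zeta]$ is asymptotically isometric for the norm of $L^2(0,T)$. By (a) and (b),
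\[
\cQ_h(\cB[\varkappa\zeta])\to\int_0^T4|\zeta'|^2+q(g^t\rho')|\zeta|^2\,dt .
\]
Hence $\limsup\min\cQ_h\le e_\theta(\rho')$, which tends to $E_\infty$ as $\rho'\to\rho$.

Since $R$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
For equilibrated morphologies $\omega_j=O(\eps)$, so \eqref{e:PH} holds with $\varpi=0$. Combining \eqref{e:LP}, \eqref{e:PH} and Theorem~\ref{t:geo} gives \eqref{e:strong}.

For the weak scaling, multiply $(\eta_1,\eta_2,\hlam)$ by $\eps$. Then $m_j$ and $\lambda_j'$ gain a factor $\eps$, $c_j$ gains a factor $\eps^2$, and $1/h_j=\sqrt{\lambda_j}/\eps+O(\eps)$. Multiplying test functions by $e^{ict}$ shows that $E_\Gamma$ is Lipschitz in $1/h$. This gives \eqref{e:weak}.
\end{proof}

The same proof applies whenever $\omega_j$ equals a fixed smooth function up to $o(1)$. One then adds $-\omega_j/\lambda_j$ to the potential in \eqref{e:Hill}. This includes the morphologies of \cite{KP}, whose $\omega_j$ is given after \eqref{e:omega}.

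\begin{proof}[Proof of Corollary~\ref{c:main}]
(i) We have $e_h\ge e$. Equality holds for all $h$ off $O$, and along a sequence $h\to0$ at each point of $O$. This gives the first two claims. The lower bound on $E_*$ is immediate. For the upper bound, test $e^R$ with $\zeta_R$ and average over the invariant Liouville measure. This shows that $E_*$ is at most $\pi^2/R^2$ plus the mean of $q$ over $M$. That mean is $-\frac2{n|\Gamma|}\int_\Gamma\tr Q\,ds$, and $\tr Q=|\vH|^2$.

(ii) Here $M=O$, $\sigma=0$ and $Q=\kappa^2$, and the two orientations give the same eigenvalue. An exponential test function gives
\[
E_\Gamma\le\frac{4\pi^2}{T^2}-\frac2T\int_\Gamma\kappa^2\,ds .
\]
A contractible curve lifts to a closed curve in $\RR^d$. Fenchel's inequality $\int|\kappa|\,ds\ge2\pi$ then gives $\int\kappa^2\,ds\ge4\pi^2/T$.

(iii) Here $T=2\pi r_0$, $\sigma=2(n-1)$ and $q=-2n/r_0^2$ is constant.
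\end{proof}

By (iii), $E_\Gamma$ lies between $-2n/r_0^2$ and $(1-2n)/r_0^2$ on a sphere. For two sufficiently different radii, the values of $\Lambda_{\rm P}$ in \eqref{e:strong} thus differ by at least $c\,\eps^2$. So no shape-independent formula can have error $o(\eps^2)$, and the proof of Theorem~\ref{t:main1} is complete.

\section{Conclusion}

For nondegenerate profiles, pearling in every codimension is governed by the same quantity $\hlam S_j+\eta_d\lambda_j$. In the strong scaling its sign decides stability outside a window of width $O(\eps)$. Inside that window, and throughout the weak scaling, it must be compared with the geodesic threshold $E_\Gamma$.

This answers the question of \cite{KP} on the role of curvature in the weak scaling. For equilibrated morphologies, nonzero mean curvature induces pearling, in the sense that $E_*<0$. The only stabilizing effect is a mismatch between the pearling wavelength and the length of a locally periodic geodesic. On contractible curves and on spheres that effect never outweighs the curvature. On a connected curve, $E_\Gamma(h)$ sweeps repeatedly through the first spectral band of $-4\partial_s^2-2\kappa^2$. If $N=1$ and $\hlam S_0/\lambda_0+\eta_d$ lies in the interior of that band, stability and instability alternate infinitely often as $\eps\to0$.

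The results are linear, and we do not follow the pearled state after onset. The reduction to $\cP$ is uniform over admissible manifolds. The $o(\eps^2)$ error in Theorem~\ref{t:main2} is proved for each fixed $\Gamma$, without a rate.

\begin{thebibliography}{99}

\bibitem[Berestycki et al., 1983]{BGK}
Berestycki, H., Gallou\"et, T., and Kavian, O. (1983). \'Equations de champs scalaires euclidiens non lin\'eaires dans le plan. \emph{C. R. Acad. Sci. Paris S\'er. I}, 297:307--310.

\bibitem[Berestycki and Lions, 1983]{BL}
Berestycki, H. and Lions, P.-L. (1983). Nonlinear scalar field equations, I. \emph{Arch. Rational Mech. Anal.}, 82:313--345.

\bibitem[Chen and Promislow, 2021]{CP}
Chen, Y. and Promislow, K. (2021). Manifolds of amphiphilic bilayers: stability up to the boundary. \emph{J. Differential Equations}, 292. arXiv:2009.01633.

\bibitem[Christlieb et al., 2019]{CKP}
Christlieb, A., Kraitzman, N., and Promislow, K. (2019). Competition and complexity in amphiphilic polymer morphology. \emph{Physica D}, 400. arXiv:1711.00419.

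\bibitem[Doelman et al., 2014]{DHPW}
Doelman, A., Hayrapetyan, G., Promislow, K., and Wetton, B. (2014). Meander and pearling of single-curvature bilayer interfaces in the functionalized Cahn--Hilliard equation. \emph{SIAM J. Math. Anal.}, 46:3640--3677.

\bibitem[Duistermaat and Guillemin, 1975]{DG}
Duistermaat, J. J. and Guillemin, V. W. (1975). The spectrum of positive elliptic operators and periodic bicharacteristics. \emph{Invent. Math.}, 29:39--79.

\bibitem[Gompper and Schick, 1990]{GS}
Gompper, G. and Schick, M. (1990). Correlation between structural and interfacial properties of amphiphilic systems. \emph{Phys. Rev. Lett.}, 65:1116.

\bibitem[Gordon, 1969]{Go}
Gordon, W. B. (1969). On the relation between period and energy in periodic dynamical systems. \emph{J. Math. Mech.}, 19:111--114.

\bibitem[Hayrapetyan and Promislow, 2015]{HP}
Hayrapetyan, G. and Promislow, K. (2015). Spectra of functionalized operators arising from hypersurfaces. \emph{Z. Angew. Math. Phys.}, 66:631--662.

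\bibitem[H\"ormander, 1985]{Ho}
H\"ormander, L. (1985). \emph{The Analysis of Linear Partial Differential Operators}, volumes III and IV. Springer.

\bibitem[Kraitzman and Promislow, 2018]{KP}
Kraitzman, N. and Promislow, K. (2018). Pearling bifurcations in the strong functionalized Cahn--Hilliard free energy. \emph{SIAM J. Math. Anal.}, 50:3395--3426. Our references are to the version arXiv:1711.00396.

\bibitem[Lewin and Rota Nodari, 2020]{LR}
Lewin, M. and Rota Nodari, S. (2020). The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications. \emph{Calc. Var. Partial Differential Equations}, 59. arXiv:2006.02809.

\bibitem[Promislow and Wu, 2015]{PW}
Promislow, K. and Wu, Q. (2015). Existence of pearled patterns in the planar functionalized Cahn--Hilliard equation. \emph{J. Differential Equations}, 259:3298--3343.

\bibitem[Ralston, 1982]{Ra}
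Ralston, J. (1982). Gaussian beams and the propagation of singularities. In \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, pages 206--248.

\bibitem[Safarov and Vassiliev, 1997]{SV}
Safarov, Yu. and Vassiliev, D. (1997). \emph{The Asymptotic Distribution of Eigenvalues of Partial Differential Operators}. American Mathematical Society.

\bibitem[Teubner and Strey, 1987]{TS}
Teubner, M. and Strey, R. (1987). Origin of the scattering peak in microemulsions. \emph{J. Chem. Phys.}, 87:3195--3200.

\bibitem[Weinstein, 1977]{We}
Weinstein, A. (1977). Asymptotics of eigenvalue clusters for the Laplacian plus a potential. \emph{Duke Math. J.}, 44:883--892.

\end{thebibliography}
\end{document}
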